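# Ground states and exact optical suppression in a twisted, circular waveguide array

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study light pulses in a twisted ring of $N\ge3$ fiber cores with temporal dispersion. For even $N$ and twist $\phi=\pi/N$, Parker, Shen, Aceves and Zweck found by a formal weak-coupling expansion that the core opposite the pulse is dark to low order in the coupling. We prove that this suppression is exact, and that it holds for every ground state at every coupling up to the edge of the linear spectrum. For all other twists, modulo $2\pi/N$, no core of a ground state vanishes anywhere. At $\phi=\pi/N$ the energy minimizers of each power form an orbitally stable set, and a perturbed minimizer keeps its opposite core nearly dark at all propagation distances. We also prove that the weak-coupling series converges, that the localization threshold increases strictly with the twist up to $\pi/N$, and that pulses with a dark core exist for odd $N$.

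## 1. Introduction

Twisting a ring of optical waveguides about its axis adds a Peierls phase to the coupling between neighbors, so that light behaves like a charged particle circling a magnetic flux [1]. At half a flux quantum, the two paths from a core to the opposite core interfere destructively. This optical Aharonov–Bohm effect [2] has been observed in a four-core fiber [3]. For pulses in a Kerr medium, the model is

$$i\partial_zc_n+\partial_t^2c_n+k\left(e^{i\phi}c_{n-1}+e^{-i\phi}c_{n+1}\right)+|c_n|^2c_n=0,\qquad n\in\mathbb Z_N,\tag{1}$$

where $c_n(z,t)$ is the field in core $n$, $k>0$ is the coupling, and $\phi$ is the twist parameter.

Without the dispersion term, nonlinear suppression was found asymptotically for six cores [4] and in closed form for four [5]. Parker and Aceves [6] then constructed standing waves with an exactly dark core for general $N$, at $\phi=\pi/N$ and small $k$. The closest work to ours is that of Parker, Shen, Aceves and Zweck [7], which treats (1) itself for even $N$. Assuming certain symmetries, they expand a pulse formally in $k$ and find that the opposite core has amplitude $\mathcal O(k^{N/2+4})$ when $\phi=\pi/N$. Their evidence for existence, complete suppression and stability is numerical.

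In this paper, we remove both the smallness of $k$ and the symmetry assumption. We show that the symmetries assumed in [7] hold for every ground state. A ground state has a dark core if and only if $N$ is even and $\phi\equiv\pi/N\pmod{2\pi/N}$, and the range of $k$ in this result is optimal. We also prove nonlinear stability, including near the band edge, where the stable pulse occupies every core except the dark one.

Half flux is known to force a nodal set in linear ground states [8], and magnetic ground states on a continuous ring or cylinder are studied in [9, 10]. On a discrete ring there is a further difficulty: the node could fall between two cores, leaving none dark. Comparisons of on-site and off-site lattice states are delicate, since their energies can be exponentially close [11]. We locate the pulse by replacing its Fourier transform with the modulus. This idea, including the analysis of equality, is due to Lenzmann and Sok [12]; see also [13]. Here the frequency group is disconnected, so the transform may be supported on a proper coset. We treat that case by folding the phases into a sector and then stretching the ring. We also use Lopes's reflection argument [14], polarization [15], and the Cazenave–Lions method [16].

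Section 2 sets up the variational problem. Section 3 gives the structure of ground states and the suppression theorem. Section 4 describes the dependence on the coupling, Section 5 treats stability, and Section 6 lists what remains open. Most proofs are in the appendices.

## 2. Mathematical model

Let $N\ge3$ and $M=\lfloor N/2\rfloor$. Norms are taken over $\mathbb R\times\mathbb Z_N$, a dot denotes $\partial_t$, and $\langle\cdot,\cdot\rangle$ is the real part of the $L^2$ inner product. Pulses $c=e^{i\omega z}C(t)$ satisfy

$$HC=|C|^2C,\qquad H=-\partial_t^2+\omega-kA_\phi,\qquad (A_\phi C)_n=e^{i\phi}C_{n-1}+e^{-i\phi}C_{n+1},\tag{2}$$

with the cubic term taken componentwise. By scaling, only the ratio $k/\omega$ matters. Multiplying $C_n$ by $e^{2\pi in/N}$ shifts $\phi$ by $2\pi/N$, and conjugation reverses $\phi$. We therefore assume $0\le\phi\le\pi/N$.

The Fourier transform

$$\hat C(\xi,q)=\sum_n\int C_n(t)e^{-i(\xi t+qn)}\,dt$$

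is defined on the group $\Gamma=\mathbb R\times\left(\frac{2\pi}N\mathbb Z/2\pi\mathbb Z\right)$. The symbol of $H$ is $m=\xi^2+\omega-2k\cos(q-\phi)$, whose minimum is

$$\alpha=\omega-2k\cos\phi.$$

Thus $H$ is positive definite exactly when $k$ lies below the band edge $k_b=\omega/(2\cos\phi)$. Its quadratic form is

$$Q(C)=\|\dot C\|_2^2+\alpha\|C\|_2^2+kD(C),$$

$$D(C)=\sum_n\int\Big[\cos\phi\,\big(|C_n|^2+|C_{n+1}|^2\big)-2\operatorname{Re}\big(e^{-i\phi}C_{n+1}\overline{C_n}\big)\Big]dt.\tag{3}$$

The form $D$ has symbol $2\cos\phi-2\cos(q-\phi)\ge0$. For $0<k<k_b$, set

$$S=\inf_{0\ne C\in H^1}\frac{Q(C)}{\|C\|_4^2}.$$

A *ground state* is a minimizer normalized by $Q(C)=\|C\|_4^4=S^2$. It solves (2), and it has the least action among nonzero solutions.

The substitution $u_n=e^{-in\phi}C_n$, for $n\in\mathbb Z$, moves the twist into the boundary condition. With $\gamma=N\phi/2\in[0,\pi/2]$, we have

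$$-\ddot u_n+(\omega-|u_n|^2)u_n=k(u_{n-1}+u_{n+1}),\qquad u_{n+N}=e^{-2i\gamma}u_n,\tag{4}$$

$$Q=\sum_{n=1}^N\int\Big(|\dot u_n|^2+(\omega-2k)|u_n|^2+k|u_{n+1}-u_n|^2\Big)dt.\tag{5}$$

Finally, let $\psi_a(t)=\sqrt{2a}\operatorname{sech}(\sqrt a\,t)$. Up to phase and translation, this is the only nonzero $H^1$ solution of $-\ddot y+ay=|y|^2y$. The kernel of $-\partial_t^2+a-3\psi_a^2$ is spanned by $\dot\psi_a$, and

$$\|\psi_a\|_2^2=4a^{1/2},\qquad\|\dot\psi_a\|_2^2=\tfrac43a^{3/2},\qquad\|\psi_a\|_4^4=\tfrac{16}3a^{3/2}.$$

## 3. Variational analysis

### 3.1. Ground states

We call a ground state *centered* if $\hat C\ge0$, and we write $a_n=|C_n|$.

**Theorem 1.** *Let $0<k<k_b$. Ground states exist, and each becomes centered after a change of phase, a shift in $t$, and a rotation of the ring. A centered ground state has the following properties.*

1. *$C_n(-t)=C_n(t)$ and $C_{-n}(t)=\overline{C_n(t)}$.*
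2. *For $0\le n<N/2$ and all $t$, we have $C_n=a_ne^{i\theta_n}$ with $a_n>0$ and $(n-N/2)\phi\le\theta_n\le n\phi$. If $N$ is even and $\phi<\pi/N$, then $C_{N/2}(t)>0$ for all $t$.*
3. *Either $C_n=\psi_\alpha$ for all $n$, or $|C_n(t)|<C_0(0)$ for all $(n,t)\ne(0,0)$.*

The proof is in Appendix A. In the first case of part 3 we call the state *uniform*. In the second we call it *localized*, with primary core $0$. Parts 1 and 2 give the symmetry relations that [7] takes from numerical continuation.

### 3.2. Optical suppression

**Theorem 2.** *Let $\phi=\pi/N$ and $0<k<\omega/(2\cos(\pi/N))$. Every centered ground state is localized, and for all $t$ it satisfies*

$$\theta_n(t)=\frac{\pi n}N\quad(0\le n<N/2),\qquad a_0(t)>a_1(t)>\dots>a_M(t).$$

*If $N$ is even, then $C_{N/2}\equiv0$. For $k\ge\omega/(2\cos(\pi/N))$, there is no nonzero $H^1$ solution with $u_n\ge0$ for all $|n|\le N/2$.*

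Combined with Theorem 1, this shows that a ground state has a dark core exactly when $N$ is even and $\phi=\pi/N$.

The suppression is proved as follows. At $\phi=\pi/N$ the boundary condition in (4) is $u_{n+N}=-u_n$, which is real. Hence $\bar u$ is a ground state with the same modulus as $u$. By Lemma A.1, $\bar u$ is a constant multiple of $u$, and the constant is $1$ because $u_0(0)>0$. So $u$ is real, and part 1 of Theorem 1 gives $u_{-n}=u_n$. For even $N$,

$$u_{N/2}=-u_{-N/2}=-u_{N/2},$$

so $u_{N/2}\equiv0$. The other assertions are proved in Appendix A.5.

This argument uses only Appendices A.1 and A.2, which hold for any Hermitian circulant coupling with $H$ positive definite. Exact suppression therefore also holds for all ground states with the long-range coupling

$$\sum_jk_j\left(e^{ij\phi}c_{n-j}+e^{-ij\phi}c_{n+j}\right),$$

where the $k_j$ are real numbers of either sign.

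The next result concerns solutions other than ground states. Its second part settles the case of odd $N$, which was raised in [7]. The configuration is the one found without dispersion, for small $k$, in [6].

**Proposition 3.**

1. *If a nonzero solution of (1), continuous in $z$ with values in $H^1$, vanishes identically in one core on an open interval of $z$, then $\sin N\phi=0$.*
2. *Let $N$ be odd, $\phi=\pi/N$ and $0<k<k_b$. Then (4) has an $H^1$ solution with $u_0\equiv0$ and $u_n=u_{N-n}>0$ for $0<n<N$.*

## 4. Dependence on the coupling

At both ends of the range in Theorem 2, the ground state is unique. Let $R=(\omega-\partial_t^2)^{-1}$.

**Theorem 4.**

1. *Fix $\omega>0$. For all sufficiently small $k$ and all $\phi\in[0,\pi/N]$, the centered ground state is unique and is given by a power series in $k$ that converges in $H^1$. For even $N$,*

$$\begin{aligned}C_n&=e^{in\phi}k^n\left[R^n\psi_\omega+\mathcal O(k^2)\right],\qquad0\le n<N/2,\\ C_{N/2}&=2\cos(N\phi/2)\,k^{N/2}\left[R^{N/2}\psi_\omega+\mathcal O(k^2)\right],\end{aligned}\tag{6}$$

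*with remainders bounded in $H^1$ uniformly in $\phi$.*

2. *Fix $k>0$ and let $\phi=\pi/N$. For all sufficiently small $\alpha>0$, the centered ground state is unique, and uniformly in $t$,*

$$u_n(t)=\frac2{\sqrt3}\cos\Big(\frac{\pi n}N\Big)\psi_\alpha(t)+\mathcal O(\alpha^{3/2}).$$

The leading terms in (6) are those derived formally in [7]. Thus the pulse of [7] is the ground state at weak coupling, and the factor $\cos(N\phi/2)$ multiplies the entire series for its opposite core.

In the computations of [7], the localized branch meets the uniform pulse at a coupling $k^*$ that is proportional to $\omega$ and largest at $\phi=\pi/N$. We prove the corresponding statement for ground states. For $\sigma>1$, let

$$K_\sigma(\phi)=\frac{(\sigma-1)\,\omega}{2\left[\sigma\cos\phi-\cos(2\pi/N-\phi)\right]}.$$

**Theorem 5.** *For $0\le\phi<\pi/N$ there is a threshold $k_c(\phi)\in(0,k_b)$ such that all ground states are localized for $k<k_c$ and uniform for $k_c<k<k_b$. The threshold is proportional to $\omega$ and strictly increasing in $\phi$, and*

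$$K_{(9-\sqrt{17})/2}(\phi)\le k_c(\phi)\le K_{8N}(\phi).$$

*In particular, $k_c(\phi)\to\omega/(2\cos(\pi/N))$ as $\phi\to\pi/N$.*

Half flux is therefore the only twist at which localization persists up to the band edge. Theorems 4 and 5 are proved in Appendices B and C.

## 5. Stability

The coupling is a bounded Hermitian matrix. Hence, as for the scalar cubic equation [17], (1) is globally well posed in $H^1$ and conserves the power $\|c\|_2^2$ and the energy

$$E(c)=\tfrac12\|\dot c\|_2^2+\tfrac k2D(c)-\tfrac14\|c\|_4^4.$$

Let $\mathcal M_P$ be the set of minimizers of $E$ at power $P$. We call a set *stable* if, for every $\varepsilon>0$, solutions that start sufficiently close to it in $H^1$ stay within $\varepsilon$ of it for all $z$.

**Theorem 6.** *Let $k>0$ and $P>0$.*

1. *The set $\mathcal M_P$ is nonempty and stable. Each of its elements is a ground state for some $\omega$, with*

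$$\frac{P^2}{48N^2}\le\alpha\le P^2.\tag{7}$$

2. *Suppose all elements of $\mathcal M_P$ are localized, as is always the case when $\phi=\pi/N$. Then the subset $\mathcal M_P^0$ with primary core $0$ is stable. In particular, if $N$ is even, $\phi=\pi/N$, and $c(0)$ is sufficiently close to $\mathcal M_P^0$, then*

$$\sup_{z\in\mathbb R}\|c_{N/2}(z)\|_{H^1}\le\varepsilon.$$

3. *In each of the two limits of Theorem 4, the orbit $\{e^{i\theta}C(\cdot-\tau):\theta,\tau\in\mathbb R\}$ of the ground state is stable.*

The proof is in Appendix D. No symmetry is required of the perturbation.

Minimizers at fixed power need not realize every ratio $k/\omega$, so Theorem 6 is compatible with the instability computed in [7] at intermediate coupling. Part 3 shows that, for ground states at half flux, no such instability persists to the band edge.

The instability seen in [7] is caused by a single real eigenvalue. For ground states this is the only possibility, by the index argument of [18]. The linearization of (1) at a ground state $C$ is $\partial_zW=-iLW$, where

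$$LW=HW-|C|^2W-2\operatorname{Re}(\bar CW)\,C.$$

Since $LC=-2|C|^2C$, the second variation of the quotient $Q/\|\cdot\|_4^2$ gives

$$\langle LW,W\rangle\ge0\quad\text{whenever }\langle LC,W\rangle=0.\tag{8}$$

**Proposition 7.** *The real-linear operator $-iL$ has at most one eigenvalue with positive real part, counting algebraic multiplicity. If there is one, it is real.*

*Proof.* Otherwise there is a real invariant subspace, of finite dimension at least two, on which all eigenvalues have positive real part. The linear flow conserves $\langle LW,W\rangle$ and tends to zero on this subspace as $z\to-\infty$, so the form vanishes there. Choose $W\ne0$ in the subspace with $\langle LC,W\rangle=0$. By (8), $W$ minimizes the form on this hyperplane, so $LW=\mu LC$ for some real $\mu$. Pairing with $C$ gives $\mu=0$. This is impossible, because $-iL$ is invertible on the subspace. ∎

## 6. Conclusions

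For even $N$ at half flux, every ground state of (1) has an exactly dark core, at every coupling below the band edge. Stable families of such pulses exist at every power.

We have proved uniqueness only near the two ends of the coupling range. At intermediate coupling, we have not shown that the ground states lie on the branch computed in [7], nor that $k_c=k^*$. The stability of the odd-$N$ pulses in Proposition 3, which are not ground states, is also left open.

## Appendix A. Symmetries

We use the strong maximum principle in the following form: if $y\ge0$ and $-\ddot y+Vy\ge0$ with $V$ bounded, then $y>0$ or $y\equiv0$.

### A.1. Existence and simplicity

Take a minimizing sequence with $\|C^j\|_4=1$. It is bounded in $H^1$, and $1\le\|C^j\|_\infty^2\|C^j\|_2^2$. After shifts in $t$, a subsequence therefore converges weakly and locally uniformly to some $C\ne0$.

Let $b=\|C\|_4^4$. The Brezis–Lieb lemma gives $\|C^j-C\|_4^4\to1-b$, and $Q(C^j)=Q(C)+Q(C^j-C)+o(1)$. Hence $S\ge S(\sqrt b+\sqrt{1-b})$. So $b=1$, and $C$ is a minimizer.

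**Lemma A.1.** *If $C$ is a ground state and $W\in H^1$ solves $HW=|C|^2W$, then $W\in\mathbb CC$. In particular, ground states with the same modulus differ by a constant phase.*

*Proof.* Since $\|C\|_4^2=S$,

$$S\|W\|_4^2\le Q(W)=\sum_n\int|C_n|^2|W_n|^2\le S\|W\|_4^2.$$

Equality in the Cauchy–Schwarz inequality makes $|W|$ a constant multiple of $|C|$. The same holds for $W-\mu C$, for any $\mu\in\mathbb C$. Choose $\mu$ so that $W-\mu C$ vanishes at a point where $C\ne0$. Then it vanishes identically. ∎

### A.2. Centering

Let $C$ be a ground state. Since $|C|^2C\in L^1$, equation (2) shows that $\hat C$ is continuous, bounded and integrable. Put $f=|\hat C|$, and let $C^\sharp$ be the function with transform $f$. Then $Q(C^\sharp)=Q(C)$. With Plancherel measure on $\Gamma$,

$$\|C\|_4^4=\iiint\hat C(p_1)\hat C(p_2)\overline{\hat C(p_3)\,\hat C(p_1+p_2-p_3)}\,dp_1\,dp_2\,dp_3\le\|C^\sharp\|_4^4.\tag{9}$$

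Minimality forces equality. So $C^\sharp$ is a ground state, and the continuous integrand in (9) is nonnegative everywhere.

The equation for $C^\sharp$ reads

$$m(p)f(p)=\iint f(p_1)f(p_2)f(p_1+p_2-p)\,dp_1\,dp_2.$$

Hence the open set $\Omega=\{f>0\}$ satisfies $\Omega+\Omega-\Omega\subset\Omega$. For $p_*\in\Omega$, the set $\Lambda=\Omega-p_*$ is therefore an open subgroup of $\Gamma$:

$$\Omega=p_*+\Lambda,\qquad\Lambda=\mathbb R\times\left(\tfrac{2\pi}d\mathbb Z/2\pi\mathbb Z\right),\qquad d\mid N.\tag{10}$$

Let $\zeta=\hat C/f$ on $\Omega$, and let $\chi(p)=\zeta(p_*+p)/\zeta(p_*)$ on $\Lambda$. Taking $p_3=p_*$ in the integrand of (9) gives $\chi(p)\chi(p')=\chi(p+p')$. So $\chi$ is a continuous character of $\Lambda$, and it has the form $e^{-i(\xi t_0+qn_0)}$ with $t_0\in\mathbb R$ and $n_0\in\mathbb Z$. It follows that

$$C_n(t)=e^{i\theta}C^\sharp_{n-n_0}(t-t_0)$$

for some constant $\theta$. This proves that $C$ can be centered.

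From now on $\hat C\ge0$. Fourier inversion gives $C_{-n}(-t)=\overline{C_n(t)}$ and $|C_n(t)|\le C_0(0)$. In particular, $\sum_n|C_n|^4$ is even in $t$.

The two functions $C(\pm|t|)$ thus have the same $L^4$ norm as $C$, and their values of $Q$ average to $Q(C)$. Both are therefore ground states. They solve the ODE system (2) and agree with $C$ on a half-line, so they equal $C$. This proves part 1 of Theorem 1.

### A.3. Phases and amplitudes

Part 1 and (4) give $u_{-n}=\bar u_n$ and $u_{N-n}=e^{-2i\gamma}\bar u_n$. So $u_0$ is real. Let $\ell=e^{-i\gamma}\mathbb R$. For even $N$, we have $u_M\in\ell$. For odd $N$, $u_{M+1}$ is the mirror image of $u_M$ in $\ell$, so $|u_{M+1}-u_M|=2\operatorname{dist}(u_M,\ell)$.

Fold the plane onto the sector $\Sigma=\{re^{-i\theta}:r\ge0,\ 0\le\theta\le\gamma\}$ by

$$F(re^{-i\theta})=re^{-ih(\theta)},\qquad h(\theta)=\min\{\gamma,\operatorname{dist}(\theta,\pi\mathbb Z)\}.$$

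This map preserves moduli and does not increase angular distances, so it is $1$-Lipschitz. Since $\gamma\le\pi/2$, it maps each of the lines $\mathbb R$ and $\ell$ into itself. In particular, it does not increase the distance to $\ell$.

Set $\tilde u_n=F(u_n)$ for $0\le n\le M$, and extend $\tilde u$ by the same symmetries as $u$. No term of (5) increases, and $|\tilde u|=|u|$. So $\tilde u$ is a ground state. Since $\tilde u_0(0)=u_0(0)>0$, Lemma A.1 gives $\tilde u=u$. Thus

$$u_n(t)\in\Sigma\qquad(0\le n\le M),\tag{11}$$

which is the stated bound on the phases.

By (11), $x_n=\operatorname{Re}u_n\ge0$ for $|n|\le M$. The maximum principle applied to (4) gives $x_0>0$. Let $1\le n<M$, and suppose $x_{n-1}>0$. A zero of $x_n$ would be a minimum, at which

$$0\ge-\ddot x_n\ge kx_{n-1}>0.$$

So $x_n>0$ for all $0\le n<M$.

For odd $N$, a zero of $u_M$ is also a zero of $u_{M+1}$, and the same contradiction results with $n=M$. For even $N$, the function $\rho=C_M=e^{i\gamma}u_M$ is nonnegative and satisfies

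$$-\ddot\rho+(\omega-\rho^2)\rho=2k\operatorname{Re}(e^{i\gamma}u_{M-1})\ge2k\cos\gamma\,|u_{M-1}|.$$

If $\gamma<\pi/2$, the right side is positive, so $\rho$ has no zero. This proves part 2.

### A.4. The primary core

By (11), the arguments of all the $C_n$ lie in $[-\gamma,\gamma]$, so $\operatorname{Re}C_n\ge0$. Hence

$$\alpha\,\hat C(0,0)=\sum_n\int|C_n|^2\operatorname{Re}C_n\,dt>0.$$

Thus $\Omega=\Lambda$ in (10), and $C_{n+d}=C_n$.

If $d=1$, then $C$ is uniform. If $d=N$, then $\hat C>0$ on all of $\Gamma$, and Fourier inversion gives the strict inequality in part 3.

Suppose $1<d<N$, and let $r=N/d$. Both $\hat C$ and the symbol of $D$ are positive at $q=2\pi/d$, so $D(C)>0$. Stretch one period over the whole ring by setting

$$\tilde C_n=C_{\lfloor n/r\rfloor}.$$

This preserves $\|C\|_2$, $\|\dot C\|_2$ and $\|C\|_4$. A bond between equal values contributes nothing to (3), so $D(\tilde C)=D(C)/r<D(C)$. This contradicts minimality and completes the proof of Theorem 1. ∎

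### A.5. Half flux

We finish the proof of Theorem 2. By Section 3.2, $u$ is real and $u_{-n}=u_n$. Then (11) gives $\theta_n=\pi n/N$. The state is not uniform, since $e^{-i\pi/N}\psi_\alpha$ is not real. In particular, $u_0(0)>u_1(0)$.

Regard $u$ as $2N$-periodic, and polarize it by setting

$$\tilde u_n=\min(u_n,u_{1-n}),\qquad\tilde u_{1-n}=\max(u_n,u_{1-n}),\qquad1\le n\le N.$$

The relation $\tilde u_{n+N}=-\tilde u_n$ still holds. In (5), summed over $2N$ sites, the on-site terms and the bonds $(0,1)$ and $(N,N+1)$ are unchanged. The other bonds occur in mirror pairs, whose sum does not increase. The $L^4$ norm is unchanged, so $\tilde u$ is a ground state.

Near $t=0$ we have $\tilde u_0=u_0$ and $\tilde u_1=u_1$. Solving (4) recursively in $n$ shows that $\tilde u=u$ near $t=0$, and ODE uniqueness extends this to all $t$. Consequently $\delta_n=u_{n-1}-u_n\ge0$ for $1\le n\le N$. These differences satisfy

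$$-\ddot\delta_n+(\omega-u_{n-1}^2-u_{n-1}u_n-u_n^2)\,\delta_n=k(\delta_{n-1}+\delta_{n+1}),\qquad\delta_0=-\delta_1.$$

Since $\delta_1(0)>0$, the maximum principle gives $\delta_1>0$, and then $\delta_2,\dots,\delta_M>0$ in turn.

For the last assertion, let $\alpha\le0$, and let $u$ be a solution with $u_n\ge0$ for $|n|\le N/2$. Put $g_n=\cos(\pi n/N)$ and $y=\sum_{|n|<N/2}g_nu_n\ge0$. Then

$$-\ddot y+\alpha y=\sum_{|n|<N/2}g_nu_n^3\ge0.$$

So $y$ is concave, nonnegative and square integrable on $\mathbb R$, and it must vanish. Hence $u_0=u_1=0$, and (4) gives $u=0$. ∎

### A.6. Proof of Proposition 3

For part 1, label the dark core $0$ and set $u_n=e^{-in\phi}c_n$. Equation (1) becomes

$$k(u_{n+1}+u_{n-1})=-(i\partial_z+\partial_t^2+|u_n|^2)u_n.$$

The right side is odd in $u_n$. Starting from $u_0=0$, induction gives $u_{-n}=-u_n$ for all $n$. Therefore

$$e^{-iN\phi}u_n=u_{n+N}=-u_{-n-N}=e^{iN\phi}u_n,$$

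and $\sin N\phi=0$.

For part 2, minimize $Q/\|u\|_4^2$ over real $u$ with $u_{-n}=-u_n=u_{n+N}$. The argument of A.1 gives a minimizer. Both the linear operator and the cubic term preserve this class, so the normalized minimizer solves (4). By (5), we may replace $u_n$ by $|u_n|$ for $0\le n\le N$. The maximum principle then gives $u_n>0$ for $0<n<N$. ∎

## Appendix B. Asymptotic analysis

Here we prove Theorem 4. Every centered ground state satisfies $\alpha\|C\|_2^2\le\|C\|_4^4\le C_0(0)^2\|C\|_2^2$, so

$$C_0(0)^2\ge\alpha.\tag{12}$$

### B.1. Weak coupling

Take $\omega=1$, and work in the real Banach space of $H^1$ functions with the symmetries of Theorem 1, part 1. The map

$$(C,k,\phi)\mapsto C-R(kA_\phi C+|C|^2C)$$

is real analytic on this space. At $k=0$ it vanishes at the state $\Psi$ with $\Psi_0=\psi_1$ and all other components zero.

The derivative at $\Psi$ is the identity on the cores $n\ne0$. On core $0$ it is $I-3R\psi_1^2$, acting on real even functions. This is a compact perturbation of the identity with trivial kernel, so it is invertible. The analytic implicit function theorem gives a locally unique analytic family $C(k,\phi)$ near $\{0\}\times[0,\pi/N]$.

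Now take centered ground states with $k\to0$ and any $\phi\in[0,\pi/N]$. Using $\Psi$ as a trial function gives

$$(1-2k)\|C\|_{H^1}^2\le Q(C)\le\tfrac{16}3=\|\Psi\|_{H^1}^2.$$

Any weak limit solves the uncoupled equations. By evenness and (12), its component in core $0$ is $\psi_1$. The norm bound then forces strong convergence to $\Psi$. So for small $k$, the only centered ground state is $C(k,\phi)$.

Let $N$ be even. For $n\ne0$ the cubic term can be absorbed, which gives

$$\|C_n\|_{H^1}\lesssim|k|\left(\|C_{n-1}\|_{H^1}+\|C_{n+1}\|_{H^1}\right).$$

Iterating, $C_n=\mathcal O(k^{|n|})$ for $|n|\le M$. To leading order the equations are then $C_n=ke^{i\phi}RC_{n-1}$ for $1\le n<M$, and $C_M=2kR\operatorname{Re}(e^{i\phi}C_{M-1})$. This yields the leading terms in (6).

Local uniqueness gives $C_n(-k,\phi)=(-1)^nC_n(k,\phi)$, so $k^{-n}C_n$ is analytic and even in $k$. By Theorem 2, $k^{-M}C_M$ vanishes at $\phi=\pi/N$. This is the only zero of $\cos(N\phi/2)$ in $[0,\pi/N]$, and it is simple. The quotient of these two functions is therefore analytic near $\{0\}\times[0,\pi/N]$, which gives the uniform remainders in (6).

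### B.2. The band edge

Let $\phi=\pi/N$. By Theorem 2, we may work with real functions that are even in $t$ and satisfy $u_{-n}=u_n=-u_{n+N}$. On such sequences, the matrix

$$(Bv)_n=k\left(2\cos(\pi/N)\,v_n-v_{n-1}-v_{n+1}\right)$$

is nonnegative, and its kernel is spanned by $g_n=\cos(\pi n/N)$.

With $u(t)=\sqrt\alpha\,v(\sqrt\alpha\,t)$, equation (4) becomes

$$v=G_\alpha v^3,\qquad G_\alpha=(1-\partial_t^2+\alpha^{-1}B)^{-1}.$$

On an eigenvector of $B$ with eigenvalue $b>0$, the multiplier of $G_\alpha$ is $\alpha/(\alpha(1+\xi^2)+b)$. Its derivative in $\alpha$ is at most $1/b$. So $G_\alpha$ is Lipschitz in $\alpha\ge0$ as an operator on $H^1$, and $G_0=(1-\partial_t^2)^{-1}\Pi_g$, where $\Pi_g$ is the orthogonal projection onto $g$.

For $N\ge3$ we have $\sum g_n^4/\sum g_n^2=3/4$. The limit equation therefore reduces to $v=gy$ with $-\ddot y+y=\frac34y^3$. Its only even solution with $y(0)>0$ gives

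$$V=\tfrac2{\sqrt3}\,g\,\psi_1.$$

The derivative $I-3G_0V^2$ is a compact perturbation of the identity. A kernel element has the form $g\eta$, with $\eta$ even and $(1-\partial_t^2-3\psi_1^2)\eta=0$, so it is zero. The contraction mapping theorem now gives a locally unique solution $v^\alpha$, which is Lipschitz in $\alpha$ and has $v^0=V$.

Since $BV=0$, using $V$ as a trial function shows that rescaled centered ground states satisfy $\|v\|_{H^1}\le\|V\|_{H^1}$. They also satisfy $v_0(0)\ge1$, by (12). Every weak limit as $\alpha\to0$ solves the limit equation, and so it equals $V$. The norm bound makes the convergence strong. Thus for small $\alpha$ the rescaled ground state is $v^\alpha=V+\mathcal O(\alpha)$, which proves part 2. ∎

## Appendix C. Proof of Theorem 5

Let $\phi<\pi/N$, and put

$$X=\frac{k\cos\phi}\alpha,\qquad\beta=\omega-2k\cos(2\pi/N-\phi).$$

Rescale $C(t)=\sqrt\alpha\,v(\sqrt\alpha\,t)$. The uniform pulse is a ground state if and only if

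$$\|v\|_{H^1}^2+X\left[D_0(v)+\tan\phi\,J(v)\right]\ge4\sqrt{N/3}\,\|v\|_4^2\qquad\text{for all }v,\tag{13}$$

where the forms $D_0$ and $J$ have symbols $2-2\cos q$ and $-2\sin q$.

The bracket is nonnegative, and it vanishes only when $v$ is independent of $n$. So (13) holds exactly for $X\ge X_c(\phi)$, for some $X_c\in[0,\infty]$. For $X>X_c$ the inequality is strict on all $v$ that depend on $n$. Together with Theorem 1, this gives the threshold

$$k_c=\frac\omega{\cos\phi}\,\frac{X_c}{1+2X_c},\tag{14}$$

once we know that $0<X_c<\infty$. This follows from the two bounds, which we prove next. Note that $\beta\ge\sigma\alpha$ is equivalent to $k\ge K_\sigma$, and that $0<K_\sigma<k_b$.

*Lower bound.* Suppose the uniform pulse is a ground state. Apply (8) to $W_n=e^{2\pi in/N}y(t)$ with $y$ real. Since $N\ge3$, we obtain

$$\int\left(\dot y^2+\beta y^2-2\psi_\alpha^2y^2\right)dt\ge0.$$

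The operator $-\partial_t^2-2\psi_\alpha^2$ has the eigenfunction $\operatorname{sech}^s(\sqrt\alpha\,t)$, where $s=(\sqrt{17}-1)/2$, with eigenvalue $-s^2\alpha$. Hence $\beta\ge s^2\alpha$, and $s^2=(9-\sqrt{17})/2$.

*Upper bound.* Comparison with the uniform pulse gives $Q(C)\le\frac{16}3N\alpha^{3/2}$ for any ground state. Therefore

$$|C_n(t)|^2\le\|C_n\|_2\|\dot C_n\|_2\le\frac{Q(C)}{2\sqrt\alpha}\le\frac83N\alpha.$$

Let $Y$ be the average of $C$ over $n$, and let $W=C-Y$. Then

$$\beta\|W\|_2^2\le Q(W)=\langle|C|^2C-|Y|^2Y,W\rangle\le3\|C\|_\infty^2\|W\|_2^2\le8N\alpha\|W\|_2^2.$$

So $C$ is uniform when $\beta>8N\alpha$.

*Monotonicity.* Conjugating $v$ reverses the sign of $J$ and preserves the other terms of (13). If (13) holds with $\tan\phi$, it thus holds with $-\tan\phi$, and by averaging it holds with every value in between. Hence $X_c$ is nondecreasing in $\phi$. By (14), $k_c$ is strictly increasing. ∎

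## Appendix D. Proof of Theorem 6

### D.1. Minimizers

Let $e(P)$ be the infimum of $E$ at power $P$. The inequality

$$\|c\|_4^4\le\|c\|_2^3\|\dot c\|_2\tag{15}$$

shows that $e(P)$ is finite and that minimizing sequences are bounded in $H^1$. The uniform pulse of power $P$ gives $e(P)\le-P^3/(96N^2)<0$.

If $w$ has power $\vartheta P$ with $0<\vartheta\le1$, then $E(w/\sqrt\vartheta)\le\vartheta^{-2}E(w)$. Hence

$$E(w)\ge\vartheta^2e(P).\tag{16}$$

Suppose $\|c^j\|_2^2\to P$ and $E(c^j)\to e(P)$. Since $\|c^j\|_4^4\ge-4E(c^j)$, a subsequence has, after shifts in $t$, a nonzero weak limit $c$. Let its power be $\vartheta P$. The Brezis–Lieb lemma and (16) give

$$e(P)\ge\left(\vartheta^2+(1-\vartheta)^2\right)e(P),$$

so $\vartheta=1$. The convergence is then strong in $L^2$ and $L^4$. It follows that $c\in\mathcal M_P$ and $\|\dot c^j\|_2\to\|\dot c\|_2$, so the convergence is strong in $H^1$.

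Thus $\mathcal M_P$ is nonempty and compact modulo shifts. It is also stable. Otherwise, conservation of power and energy would produce such a sequence $c^j$ at a fixed positive distance from $\mathcal M_P$.

A minimizer $C$ solves (2) for some Lagrange multiplier $\omega$. Pairing the equation with $C$ gives

$$\alpha P=-2e(P)+\tfrac12\|C\|_4^4\ge\frac{P^3}{48N^2}.$$

In particular $\alpha>0$, so $\|\dot C\|_2^2+\alpha P\le\|C\|_4^4$. With (15), this gives $\|C\|_4^4\le P^3$, and (7) follows.

To see that $C$ is a ground state, we follow [19, 20]. Let

$$I=E+\tfrac\alpha2\|\cdot\|_2^2=\tfrac12Q-\tfrac14\|\cdot\|_4^4.$$

Let $G$ be a ground state for the same $\omega$, and choose $\lambda>0$ so that $\lambda G$ has power $P$. Since $G$ maximizes $I$ along its ray,

$$\tfrac14\|C\|_4^4=I(C)\le I(\lambda G)\le I(G)=\tfrac14S^2.$$

So $Q(C)/\|C\|_4^2=\|C\|_4^2\le S$. This proves part 1.

### D.2. Persistence of the primary core

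Suppose all minimizers are localized. By Theorem 1 and compactness, there is $\eta>0$ such that, for every minimizer, the peak of the primary core exceeds the peaks of all other cores by at least $\eta$. The $N$ subsets of $\mathcal M_P$ with different primary cores are therefore a positive distance apart in $H^1$.

Solutions are continuous in $z$. A solution that stays sufficiently close to $\mathcal M_P$ cannot pass from one subset to another, so $\mathcal M_P^0$ is stable. For even $N$ and $\phi=\pi/N$, every element of $\mathcal M_P^0$ vanishes in core $N/2$, by Theorem 2. This proves part 2.

### D.3. The two limits

Fix $k$. The limits in Theorem 4 are then $\alpha\to\infty$ and, at half flux, $\alpha\to0$. Let $P(\alpha)$ be the power of the unique centered ground state.

In the first limit, $P=\sqrt\omega\,\varpi(k/\omega)$, where $\varpi$ is analytic and $\varpi(0)=4$. In the second, $P=\sqrt\alpha\,\|v^\alpha\|_2^2$, where the last factor is Lipschitz in $\alpha$ and positive at $0$. In each case $P(\alpha)$ is strictly increasing on an interval $\mathcal J$ adjacent to the limit, and it tends to $\infty$ or $0$, respectively.

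Take $\alpha$ close enough to the limit. By (7), the parameter $\alpha'$ of any minimizer of power $P(\alpha)$ also lies in $\mathcal J$. That minimizer is a ground state, so $P(\alpha')=P(\alpha)$, and hence $\alpha'=\alpha$. Thus all these minimizers are localized, and $\mathcal M^0_{P(\alpha)}$ is exactly the orbit of the centered ground state. Part 2 shows that this orbit is stable. ∎
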